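\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{One Unitary Quantum Cellular Automaton for Density Classification on Infinitely Many Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa, Sanders, Balbi and Brennen found numerically that partitioned unitary quantum cellular automata (PUQCA) can solve the density classification task on rings of up to 14 qubits. Their best single rule is perfect for 4, 6 and 8 qubits. In the same model, we prove that one explicit rule is perfect on every ring of $n\ge4$ qubits with $n/2$ squarefree, at a time depending only on $n$. On every other even ring it errs on at most a fraction $3\cdot2^{-n/2}$ of the inputs. Changing one angle makes the rule perfect, in addition, on all even rings up to any prescribed size. We also give explicit size-dependent rules that are perfect on all large even rings in polynomial time. Both constructions asymptotically attain the largest possible margin, $1/n$.
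\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{density classification task} (DCT) asks a cellular automaton on a ring to decide whether its initial configuration holds more 1s than 0s. The question is global, whereas the update is local and identical everywhere. If the answer must be given by convergence to a uniform configuration, no deterministic two-state rule succeeds on all rings~\cite{LB}. Good imperfect rules have been obtained by evolutionary search~\cite{WO}.

Several quantum versions have been studied. Yu and Ben-Av treated inputs of length five~\cite{YB}. Guedes, Winter and M\"uller designed imperfect classifiers for error correction~\cite{GWM}, and Wagner et al.\ solved the task with non-unitary dynamics~\cite{Wag}. The closest work is that of Costa, Sanders, Balbi and Brennen~\cite{CSBB}. They run a number-conserving \emph{partitioned unitary quantum cellular automaton} (PUQCA)~\cite{CPM} for a time independent of the input, and require the likelier value of one qubit to be the majority bit. A genetic algorithm gave them a rule for each even size $n$ from 4 to 14, and one rule that is perfect for $n=4,6,8$ but not for $n=10,12,14$. They left open whether one rule can succeed uniformly across sizes, and reported no analytic construction. To our knowledge, no solution was known for any $n>14$.

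We give two analytic constructions in their model, with their success condition.
\begin{itemize}
\item One explicit rule is perfect whenever $n/2$ is squarefree, which covers a proportion $6/\pi^2$ of the even sizes. It is also perfect for $n=8$, and hence for all the sizes of~\cite{CSBB}. On the remaining sizes it can fail only on periodic inputs. For any $n_0$, a rule of the same family is also perfect on all even $n\le n_0$ (Theorem~\ref{thm:single}).
\item For every large even $n$, an explicit rule depending on $n$ is perfect after polynomially many steps (Theorem~\ref{thm:poly}).
\end{itemize}
These results have two limits. We do not prove that one rule is perfect on all even sizes at once. Also, our times are not the $n/2$ steps of most examples in~\cite{CSBB}: the first theorem gives no bound, and the second gives a polynomial of high degree.

The first construction shows that powers of the update approximate an equal-weight superposition of translations, followed by one layer of gates. Its phases are the quadratic ones of Chu~\cite{Chu}. Reaching such phases through Kronecker's theorem is the method of Godsil, Mullin and Roy for one quantum walker on a prime cycle~\cite{GMR}. Here it requires control of the many-body spectrum. We obtain this from the Bethe ansatz, which is known to apply to such circuits~\cite{DV,VZP,Ale,ZDZ}. Our continuation of Bethe roots borrows from work on the asymmetric exclusion process~\cite{GM,Pro}, and the passage to generic parameters is a standard argument with symmetric polynomials (see, e.g.,~\cite{Huang}).

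Section~\ref{sec:back} fixes the model and the task. Section~\ref{sec:approach} describes the unitary that we aim for, and Section~\ref{sec:sym} explains why the automaton comes close to it. Sections~\ref{sec:res1} and~\ref{sec:res2} contain the two theorems, and Section~\ref{sec:conc} lists open questions. The spectral analysis and a few small cases are in the appendices.

\section{Background}\label{sec:back}

\subsection{One-dimensional partitioned unitary QCA}

The ring has $n=2m\ge4$ qubits, and the sites $2x,2x+1$ form the $x$th \emph{pair}. A \emph{gate} is a two-qubit unitary that fixes $\ket{00}$ and $\ket{11}$, so it is specified by its block in the basis $\ket{01},\ket{10}$. A PUQCA has the update $\E=U_1U_0$. The layer $U_0$ applies a gate $W_0$ to every pair, and $U_1$ applies a gate $W_1$ to every bond $(2x+1,2x+2)$. The update conserves the \emph{weight} $N$, the number of 1s or excitations. It also commutes with $S=T^2$, where
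\[
T\ket{b_0b_1\cdots b_{n-1}}=\ket{b_1\cdots b_{n-1}b_0}.
\]

\begin{defn}
The rule $\mathcal A(\alpha,\gamma)$ has $W_0=W_1$, with block
\begin{equation}\label{eq:gate}
\frac1{\sqrt2}\begin{pmatrix}1&y\\-\chi/y&\chi\end{pmatrix},\qquad \chi=e^{i\alpha},\quad y=e^{i\gamma}.
\end{equation}
It is \emph{generic} if $\chi$ and $y$ are algebraically independent over $\mathbb Q$.
\end{defn}

In the parametrisation of~\cite{CSBB} this is $\theta=\pi/4$, $\xi=\phi=0$. Almost every $(\alpha,\gamma)$ is generic. By the Lindemann--Weierstrass theorem, exponentials of $\mathbb Q$-linearly independent algebraic numbers are algebraically independent. Hence $\mathcal A(1/L,\sqrt2)$ is generic for every integer $L\ge1$.

\subsection{The density classification problem}

Write $\Pr_t(1_p\mid\bb)$ for the probability of finding qubit $p$ of $\E^t\ket\bb$ excited. Inputs of weight $m$ are excluded throughout.

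\begin{defn}[after~\cite{CSBB}]
An input $\bb$ of weight $N$ is \emph{classified} at location $p$ and time $t$, with \emph{margin} $\delta>0$, if
\[
\Pr\nolimits_t(1_p\mid\bb)\le\tfrac12-\delta\ \text{ for }N<m,\qquad
\Pr\nolimits_t(1_p\mid\bb)\ge\tfrac12+\delta\ \text{ for }N>m.
\]
A PUQCA is a \emph{density classifier} for $p$ and $t$ if it classifies every input.
\end{defn}

Problem~1 of~\cite{CSBB} is to find such a rule and such a time, given $n$ and $p$. The fitness used there is at least the fraction of inputs classified.

\section{Approach to the DCT}\label{sec:approach}

\subsection{An upper bound for the margin}

\begin{lemma}\label{lem:basic}
No density classifier has margin greater than $1/n$. Moreover, if $\bar b_x=1-b_{1-x}$, then every PUQCA satisfies $\Pr_t(1_p\mid\bb)=1-\Pr_t(1_{1-p}\mid\bar\bb)$.
\end{lemma}
\begin{proof}
The uniform mixture of the inputs of weight $m-1$ is stationary. In it, qubit $p$ is excited with probability $1/2-1/n$, which gives the bound. Exchanging two qubits and flipping both fixes $\ket{01}$ and $\ket{10}$ and swaps $\ket{00}$ with $\ket{11}$. This operation commutes with every gate, so $\ket\bb\mapsto\ket{\bar\bb}$ commutes with $\E$.
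\end{proof}

We shall treat all locations at once. It is therefore enough to consider the weights $1\le N<m$.

\subsection{The target unitary}

For the rule $\mathcal A(\alpha,\gamma)$, put $K=TU_0$.

\begin{lemma}\label{lem:balance}
Let $\ket\psi$ have a definite number of excitations on the even sites. In $K\ket\psi$, the probability that qubit $p$ is excited is half the mean occupation, in $\ket\psi$, of the pair containing site $p+1$.
\end{lemma}
\begin{proof}
All entries of~\eqref{eq:gate} have squared modulus $1/2$. Conjugating the occupation of site $p$ by $K$ therefore gives half the occupation of that pair, plus hopping terms inside the pair. These terms change the number of excitations on even sites, so their mean is zero.
\end{proof}

The \emph{period} of $\bb$ is the least $d\ge1$ with $S^d\ket\bb=\ket\bb$. We call $\bb$ \emph{regular} if $\gcd(d,m/d)=1$. Inputs of period $m$ are regular, and all inputs are regular when $m$ is squarefree. The map $\bb\mapsto\bar\bb$ preserves the period.

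Let $\omega=e^{2\pi i/m}$. For $f\colon\Z_m\to U(1)$, let $f(S)$ act as $f(q)$ on the eigenspace $S=\omega^q$. If $\bb$ has period $d$, then
\[
f(S)\ket\bb=\sum_{x\in\Z_d}u(x)S^x\ket\bb,\qquad
u(x)=\frac1d\sum_{q\in(m/d)\Z_m}f(q)\,\omega^{-qx}.
\]
By Lemma~\ref{lem:balance}, in the state $Kf(S)\ket\bb$ we have
\begin{equation}\label{eq:prob}
\Pr(1_p)=\frac12\sum_{x\in\Z_d}|u(x)|^2\,\nu_{x+\lceil p/2\rceil},\qquad \nu_x=b_{2x}+b_{2x+1}.
\end{equation}

\begin{lemma}\label{lem:chirp}
Let $f_0(q)=e^{i\pi(m+1)q^2/m}$. If $\bb$ is regular of weight $N$, then every qubit of $Kf_0(S)\ket\bb$ is excited with probability exactly $N/n$.
\end{lemma}
\begin{proof}
The function $f_0$ has period $m$, and $f_0(q+r)\overline{f_0(q)}=f_0(r)\omega^{qr}$. Put $e=m/d$ and $r=er'$. The sum of this expression over $q\in e\Z_m$ vanishes unless $d\mid er'$. As $\gcd(d,e)=1$, this forces $r=0$ in $\Z_m$. Thus $|u|^2$ has no nonconstant Fourier component, so $|u|^2=1/d$. Now use~\eqref{eq:prob}.
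\end{proof}

\section{Symmetries and existence of suitable times}\label{sec:sym}

\subsection{The spectrum of the half step}

Since $W_0=W_1$, we have $K^2=S\E$ and $[K,S]=0$. Hence $\E^m=K^{2m}$. The \emph{sector} $(N,q)$, with $1\le N<m$ and $q\in\Z_m$, is the subspace of weight $N$ on which $S=\omega^q$. Let $M_{N,q}$ be its dimension and $M_N=\min_qM_{N,q}$.

\begin{lemma}\label{lem:spec}
Let the rule be generic, and list the eigenvalues $\lambda_s$ of $K$ in all sectors, with multiplicity. If $\prod_s\lambda_s^{c_s}=1$ with integers $c_s$, then $c_s$ is constant on each sector.
\end{lemma}

The proof occupies Appendices~\ref{app:bethe}--\ref{app:spec}.

\subsection{Unitaries reached by the evolution}

\begin{corollary}\label{cor:reach}
Let the rule be generic. Let $\mathcal U$ be a unitary on the sum of the sectors which preserves each of them, commutes with $K$, and has determinant $1$ on each. On this space, $\mathcal U$ is a limit of positive powers of $\E$.
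\end{corollary}
\begin{proof}
By Lemma~\ref{lem:spec}, $K$ has simple spectrum in each sector. So $\mathcal U$ is diagonal in the same basis, with entries $\zeta_s$. Kronecker's theorem says that $(\zeta_s)$ is a limit of positive powers of $(\lambda_s^{2m})$ exactly when $\prod\lambda_s^{2mc_s}=1$ implies $\prod\zeta_s^{c_s}=1$. By the lemma, the last product is then a product of powers of the sector determinants.
\end{proof}

The determinant condition can always be met by multiplying each sector of weight $N$ by a phase of angle at most $\pi/M_N$. More generally, suppose that the correcting phases lie in an arc of length $\beta\le\pi$. The overlap of a corrected state with the original has modulus at least $\cos(\beta/2)$, so its angle to any subspace changes by at most $\beta/2$. A probability $\rho$ therefore becomes $\rho'$ with
\begin{equation}\label{eq:angle}
2|\rho'-\rho|\le|\arcsin(2\rho'-1)-\arcsin(2\rho-1)|\le\beta .
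\end{equation}

\section{Results I: one rule for infinitely many sizes}\label{sec:res1}

\begin{theorem}\label{thm:single}
\begin{enumerate}
\item[(a)] Fix a generic rule, for example $\mathcal A(1,\sqrt2)$. For every even $n\ge4$ there is a time at which it classifies every regular input at every location. The margin is $1/n-O(n^{3/2}2^{-n})$ as $n\to\infty$. In particular, the rule is a density classifier whenever $n/2$ is squarefree. It is also one for $n=8$. For every even $n\ge4$ it classifies a fraction at least $1-3\cdot2^{-n/2}$ of the inputs.
\item[(b)] For every $n_0$ and all sufficiently large $L$, the generic rule $\mathcal A(1/L,\sqrt2)$ is in addition a density classifier for every even $n$ with $4\le n\le n_0$, at every location and at a time depending on $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Corollary~\ref{cor:reach} lets us choose the target separately for each weight $N=m-j$. Take $Kf_0(S)$ and correct its determinants. By Lemma~\ref{lem:chirp} and~\eqref{eq:angle}, all probabilities for regular inputs stay strictly below $1/2$ provided that
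\begin{equation}\label{eq:cond}
2\pi/M_N<j/m .
\end{equation}
Each $S$-orbit of length $m$ contributes one dimension to every sector of its weight. So $mM_N$ is at least the number of inputs of period $m$. For $N=2$ this gives $M_2\ge2m-2$, and~\eqref{eq:cond} holds when $m\ge6$.

Now let $N\ge3$ and $m\ge5$, and put $C=\binom{2m}N\ge\binom{2m}3$. For a prime $e\mid m$, at most $C^{1/e}\le\sqrt C$ inputs of weight $N$ are fixed by $S^{m/e}$. There are at most $\log_2m\le\sqrt C/4$ such primes, so
\[
M_N\ge\frac{3C}{4m}\ge\frac{(2m-1)(m-1)}2>\pi m .
\]
This proves~\eqref{eq:cond} for $j\ge2$. For $j=1$ every input has period $m$, and $M_N=C/m\ge\binom{2m}4/m>2\pi m$.

The remaining cases are $N=1$ and $(m,N)=(3,2),(4,2),(4,3),(5,2)$. Appendix~\ref{app:small} settles them for all inputs, regular or not, which also covers $n=8$. We now have finitely many strict inequalities, so they hold for one power $\E^t$.

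By~\eqref{eq:angle}, the margin at weight $N$ can be made arbitrarily close to $j/n-\pi/M_N$, or larger. For $j=1$ this is $1/n-O(n^{3/2}2^{-n})$. For the other weights the margin exceeds $1/n$ when $n$ is large, by the bounds above and Appendix~\ref{app:small}. Finally, an irregular input has period at most $m/2$. There are at most $\sum_{d\le m/2}4^d\le\frac432^m$ of them, among at least $2^{n-1}$ inputs.

(b) By (a) we need only consider $m\ge8$ and $N\ge2$, where~\eqref{eq:cond} holds. First take $\alpha=0$. As shown in Appendix~\ref{app:bethe}, $K$ then has an eigenbasis of Slater determinants. They are built from one-particle waves satisfying $\psi(x+2)=\omega^k\psi(x)$, two for each $k\in\Z+\frac{N-1}2$ modulo $m$.

Multiply both waves of index $k$ by $f_0(k-\frac{N-1}2)$. By the proof of Lemma~\ref{lem:chirp}, this one-particle unitary spreads each site over the $m$ sites of the same parity with equal probabilities. Let $\Gamma$ be its $N$th exterior power, which is diagonal in the eigenbasis. For every input $\bb$, the state $\Gamma\ket\bb$ has a definite number of excitations on even sites and mean occupation $N/m$ in each pair. By Lemma~\ref{lem:balance}, $K\Gamma$ gives probability $N/n$ at every site.

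The eigenbasis depends continuously on $\alpha$ near $0$ (Appendix~\ref{app:bethe}). For $\alpha=1/L$ it is orthogonal, since the spectrum is simple in each sector. Take the unitary that is diagonal in this basis and has the eigenvalues of $K\Gamma$ at $\alpha=0$. Its probabilities tend to $N/n$ as $L\to\infty$. Since~\eqref{eq:cond} is strict and only finitely many sizes are involved, the argument of (a) applies for all large $L$.
\end{proof}

\section{Results II: polynomial time near the simulable regime}\label{sec:res2}

Gates whose block has determinant $1$ describe free fermions, the classically simulable regime of~\cite{CSBB}. A weak interaction makes the energy of each fermion depend on the others. We show that the resulting dephasing flattens the density for all inputs at one common time.

\begin{theorem}\label{thm:poly}
Put $\varepsilon=n^{-8}$, $\Delta=n^{-17/2}$ and $\vartheta=\pi/(2n)$, and let $W_0=W_1$ have block
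\[
\exp\left[-i\varepsilon\begin{pmatrix}\Delta/2&e^{-i\vartheta}\\e^{i\vartheta}&\Delta/2\end{pmatrix}\right].
\]
For every sufficiently large even $n$ there is a time $t\le2n^{20}$ at which this rule is a density classifier at every location, with margin $1/n-O(n^{-2}\log^3n)$.
\end{theorem}

\begin{proof}
Fix $1\le N<m$, and let $\tau=\varepsilon t\in[n^{12},2n^{12}]$.

\emph{Step 1: the Hamiltonian.} Let $H$ be the sum over all bonds of the generators of the gates. After the Jordan--Wigner transformation the momenta satisfy $e^{ikn}=(-1)^{N-1}$, and
\[
H=H_0+\Delta(N-V),\qquad H_0=\sum_k2\cos(k+\vartheta)\,c_k^\dagger c_k,
\]
where $V$ counts the bonds with both sites excited. Conjugating $\E$ by $U_0^{1/2}=1+O(n\varepsilon)$ gives the symmetric Trotter formula, whose error per step is $O(n\varepsilon^3)$. Hence $\|\E^t-e^{-i\tau H}\|=O(n^{-3})$.

\emph{Step 2: removing the scattering.} In the basis of momentum Slater determinants, the diagonal of $V$ is $(N^2-|Z|^2)/n$, where $Z=\sum_ke^{ik}c_k^\dagger c_k$. The off-diagonal part $V'$ has entries $O(1/n)$. Each replaces two momenta $k_1,k_2$ by two others $k_3,k_4$ with the same sum. This changes $H_0$, in absolute value, by
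\begin{equation}\label{eq:gap}
8\left|\cos\Big(\frac{k_1+k_2}2+\vartheta\Big)\sin\frac{k_1-k_3}2\sin\frac{k_1-k_4}2\right|\ge\frac{32}{n^3}.
\end{equation}
Thus $V'=[H_0,Y]$ for an anti-Hermitian $Y$. The three angles in~\eqref{eq:gap} determine the process up to bounded multiplicity, and the reciprocal of each factor sums to $O(n\log n)$. Row sums therefore give $\|Y\|=O(n^2\log^3n)$.

Let $\bar H=H+\Delta V'$. Then $H(1+\Delta Y)-(1+\Delta Y)\bar H$ has norm $O(\Delta^2n\|Y\|)$. By Duhamel's formula,
\[
\|e^{-i\tau H}-e^{-i\tau\bar H}\|=O\big(\Delta\|Y\|+\tau\Delta^2n\|Y\|\big)=O(n^{-2}\log^3n).
\]
It remains to study the evolution under $\bar H=H_0+\Delta|Z|^2/n+\text{const}$.

\emph{Step 3: dephasing for $N\ge2$.} Put $\kappa=\tau\Delta/n\in[n^{5/2},2n^{5/2}]$, and fix $k\ne k'$. Moving $c_k$ to the right of a function of $Z$ replaces $Z$ by $Z+e^{ik}$. Hence, at time $\tau$,
\[
|\langle c_k^\dagger c_{k'}\rangle|=\big|\langle\bb|c_k^\dagger\,e^{i\kappa(|Z+e^{ik}|^2-|Z+e^{ik'}|^2)}c_{k'}\ket\bb\big| .
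\]
The middle factor is the $(N-1)$th exterior power of the circulant unitary $g$ with symbol
\[
g(l)=e^{2i\kappa[\cos(l-k)-\cos(l-k')]}.
\]
The vectors $c_k\ket\bb$ and $c_{k'}\ket\bb$ have norm $\sqrt{N/n}$ and involve only sites occupied in $\bb$. Let $g_\bb$ be the $N\times N$ submatrix of $g$ on those sites. The norm of its $(N-1)$th exterior power is a product of $N-1$ singular values. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:coh}
|\langle c_k^\dagger c_{k'}\rangle|\le\frac Nn\left(\frac{\|g_\bb\|_F^2}{N-1}\right)^{(N-1)/2}.
\end{equation}

The circulant matrix $(|g_{xx'}|^2)$ has eigenvalue $1$ on constants. For $l'\ne0$, its other eigenvalues are
\[
\frac1n\sum_lg(l+l')\overline{g(l)}=\frac1n\sum_le^{iX\cos(l-l_0)},\qquad X=8\kappa\Big|\sin\frac{k-k'}2\sin\frac{l'}2\Big|,
\]
for some $l_0$. Note that $32n^{1/2}\le X\le16n^{5/2}$.

We use van der Corput's third-derivative test~\cite[Theorem~5.11]{Tit}. It states that if $\lambda\le|\varphi'''|\le C\lambda$ on an interval of length between $1$ and $n$, then the sum of $e^{i\varphi}$ over its integers is $O_C(n\lambda^{1/6}+n^{1/2}\lambda^{-1/6})$. On the arcs where $|\sin(l-l_0)|\ge c$ it applies with $\lambda\asymp_cX/n^3$, and gives $O_c(n^{11/12})$. The other terms number $O(cn+1)$. Since $c>0$ is arbitrary, all these eigenvalues are $o(1)$, uniformly.

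It follows that $\|g_\bb\|_F^2\le N(N/n+o(1))$ for every $\bb$. Insert this in~\eqref{eq:coh}, and use $\Pr(1_p)=\frac1n\sum_{k,k'}e^{i(k'-k)p}\langle c_k^\dagger c_{k'}\rangle$. We obtain
\[
\Big|\Pr(1_p)-\frac Nn\Big|\le2N\Big(\frac Nn+o(1)\Big)^{(N-1)/2}.
\]
The right side is exponentially small for $n/4\le N<m$, and uniformly $o(1)$ for $2\le N\le n/4$. So these weights have the stated margin at every $\tau$ in the interval.

\emph{Step 4: one excitation.} For $N=1$, the sum $\sum_p\Pr(1_p)^2$ does not depend on the input. It equals $n^{-3}$ times a sum of phases over $k_1+k_2=k_3+k_4$. By~\eqref{eq:gap}, its average over the interval of $\tau$ is at most $2/n+O(n^{-9})$. For some $\tau$, therefore, all probabilities are $O(n^{-1/2})$. Rounding $\tau$ to a multiple of $\varepsilon$ preserves this and fixes $t$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The classification problem of~\cite{CSBB} has a solution on every even ring, and one gate solves it on a set of sizes of positive density. The construction does not prepare the Dicke states suggested in~\cite{CSBB}. An equal-weight superposition of the translates of the input is enough.

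Two questions remain. The first is whether a fixed rule can also classify the irregular periodic inputs on all rings. The second is how short the time can be, and in particular whether a fixed rule can succeed in polynomial or linear time.

\appendix

\section{The Bethe ansatz for the half step}\label{app:bethe}

In Appendices~\ref{app:bethe}--\ref{app:spec}, $y$ and $\chi$ range over the nonzero complex numbers, and $1\le N<m$. Put $w=y^2/\chi$, $\eta=1-\chi$ and
\[
P(v)=\frac{v(v-1)}{2-v},\qquad D(v,v')=1-\eta v'-\frac\chi2vv',\qquad\Omega(v,v')=\frac{D(v',v)}{D(v,v')}.
\]

\subsection{Eigenvectors}

Let $z=wP(v)$, and define $\psi_v(2x)=z^x$ and $\psi_v(2x+1)=y(v-1)z^x$. Substitution in~\eqref{eq:gate} gives $K\psi_v=\lambda\psi_v$ on the line, with $\lambda=yv/\sqrt2$. For $x_1<\dots<x_N$ set
\[
\Psi(x_1,\dots,x_N)=\sum_{\pi\in S_N}\operatorname{sgn}\pi\prod_{i<k}D(v_{\pi k},v_{\pi i})\prod_i\psi_{v_{\pi i}}(x_i).
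\]
Under $K$, excitations that are alone in their pairs evolve independently and keep their order. A filled pair moves from $(2x,2x+1)$ to $(2x-1,2x)$ with amplitude $1$. This differs from independent evolution by
\[
\lambda\lambda'\psi_v(2x-1)\psi_{v'}(2x)-\psi_v(2x)\psi_{v'}(2x+1)=y(zz')^xD(v,v'),
\]
which cancels between permutations related by the corresponding adjacent transposition. So $\Psi$ has eigenvalue $(y/\sqrt2)^N\Lambda$, where $\Lambda=\prod_jv_j$. The ring condition $\Psi(x_1,\dots,x_N)=\Psi(x_2,\dots,x_N,x_1+n)$ holds when
\begin{equation}\label{eq:bae}
(wP(v_j))^m=(-1)^{N-1}\prod_k\Omega(v_j,v_k)\qquad\text{for all }j.
\end{equation}
The eigenvalue of $S$ is then $\prod_jwP(v_j)$.

\subsection{Labels}

Let $\mathbb M=(\Z+\frac{N-1}2)/m\Z$ and $z_k=e^{2\pi ik/m}$. At $\chi=1$ we have $\Omega=1$, and~\eqref{eq:bae} separates into the quadratic equations $wP(v)=z_k$, $k\in\mathbb M$. The two roots collide only when $z_k/w=-3\pm2\sqrt2$. Since $P(2/v)=1/P(v)$, a factor $D$ can vanish only when $w^{2m}=1$.

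Away from these values of $w$, the $2m$ waves form a one-particle basis, and the vectors $\Psi$ are nonzero multiples of their Slater determinants. By the implicit function theorem they extend to a holomorphic eigenbasis for nearby parameters. This applies at $y=e^{i\sqrt2}$, as needed in Theorem~\ref{thm:single}(b).

Take a base point with $w$ large and $\chi$ near $1$. Each quadratic has one root near $0$ and one near $1$. An eigenvector thus has a \emph{label} $s=(A,B)$, where $A,B\subset\mathbb M$ index its roots near $0$ and near $1$. We always write $a=|A|$ and $b=|B|$. The sector of $s$ is given by $N=a+b$ and $q=\sum A+\sum B$.

\subsection{The equations at large $w$}

Write the roots as $v_j$ for $j\in A$, and as $1+\chi x_j$ for $j\in B$. We have
\[
D(v,1+\chi x)=\chi\,[1-\eta x-v(1+\chi x)/2].
\]
Taking $m$th roots in~\eqref{eq:bae} therefore gives
\begin{equation}\label{eq:local}
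v_j=-2z_j\epsilon_A\Phi_j,\qquad x_j=z_j\epsilon_B\Phi'_j,\qquad\epsilon_A=\frac{\chi^{-b/m}}w,\quad\epsilon_B=\frac{\chi^{a/m-1}}w .
\end{equation}
The functions $\Phi_j,\Phi_j'$ equal $1$ when all $v_k$ and $x_k$ vanish. They are holomorphic near that point for all $|\chi|\le1$, including $\chi=0$. For small $\epsilon_A,\epsilon_B$ there is thus a unique small solution, holomorphic in $(\epsilon_A,\epsilon_B,\chi)$. When $\chi=0$ and all $v_k=0$,
\begin{equation}\label{eq:limit}
\Phi_j=\prod_{k\in B}(1-x_k)^{-1/m},\qquad
\Phi'_j=(1-x_j)^{a/m}(1-2x_j)^{b/m}\prod_{k\in B}(1-2x_k)^{-1/m}.
\end{equation}

\section{Analytic continuation of the eigenvalues}\label{app:mono}

Let $N_{\rm odd}$ count the excitations on odd sites. The matrix $y^{-N_{\rm odd}}(\sqrt2/y)^NKy^{N_{\rm odd}}$ has entries that are Laurent polynomials in $(w,\chi)$. So the $\Lambda_s$ are algebraic functions of $(w,\chi)$.

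Let $G$ be the group of sector-preserving permutations $\pi$ of the labels for which some loop in $(\mathbb C^*)^2$ continues every $\Lambda_s$ to $\Lambda_{\pi s}$. Loops are perturbed slightly to avoid the branch locus. Continuation preserves multiplicities, so any partial permutation found by following some of the solutions along a loop extends to an element of $G$.

\subsection{Explicit permutations}

We write $B[j\to j']$ for $B$ with $j$ replaced by $j'$.

\begin{lemma}\label{lem:moves}
The group $G$ contains the following elements.
\begin{enumerate}
\item[(i)] For each $k\in\frac12\Z/m\Z$, the \emph{flip} $F_k$. It transfers $k$ between $A$ and $B$ if $k$ lies in exactly one of them, and otherwise does nothing.
\item[(ii)] The map $R(A,B)=(A-b,B+a)$.
\item[(iii)] Given a label with $a\ge1$, $j\in B$ and $j+b\notin B$, an element that fixes all labels with larger $a$ and sends this label to $(A,B[j\to j+b]-1)$. If $a$ is even, the image may differ from this by a common shift of $A$ and $B$ and a displacement of one element of $B$ by $\pm N$.
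\item[(iv)] Given a label with $a=1$, $j\in B$ and $j+N\notin B$, an element that fixes all labels with larger $a$ and sends this label to $(A-1,B[j\to j+N]-1)$.
\item[(v)] Given a sector with $N=2$, elements inducing every permutation of its labels with $a=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), keep $\chi=1$ and let $w$ encircle one branch point of $wP(v)=z_k$. Different $k$ have different branch points. For (ii), keep $w$ large, take $\chi$ around the unit circle, and use~\eqref{eq:local}.

\emph{Reduction to $\chi=0$.} For the other elements, decrease $\chi$ to a small $\chi_0>0$ while holding the $\epsilon_B$ of the given label fixed. Then take $\epsilon_B$ around a loop, and return to $\chi=1$. A label with $a'>a$ has $\epsilon_B'=\epsilon_B\chi^{(a'-a)/m}$, and every label has $\epsilon_A=\epsilon_B\chi^{1-N/m}$. For small $\chi_0$, the labels with larger $a$ therefore stay in the range of the unique small solution, and are fixed.

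For the given label, the equations in the variables $v_j/\epsilon_A$ and $x_j$ tend to those with coefficients~\eqref{eq:limit}. By the implicit function theorem, any continuation of this limit system through nondegenerate solutions persists for small $\chi_0$. The limit equations for $B$ are
\[
h(x_j)=z_j\zeta,\qquad h(x)=\frac x{(1-x)^{a/m}(1-2x)^{b/m}},\qquad\epsilon_B=\zeta\prod_{k\in B}(1-2x_k)^{1/m}.
\]
Take a loop in $\zeta$ based near $0$. Let it avoid the branch points of the $x_j$ and the zeros of $d\epsilon_B/d\zeta$, so that the solution is nondegenerate. Since $m>N$, all roots are small again at the end, and the path of $\epsilon_B$ can be closed near $0$. Suppose that $x_j$ has wound $\mu_j$ times around $1/2$ and $\nu_j$ times around $1$. By~\eqref{eq:limit}, the indices become
\begin{equation}\label{eq:wind}
j-\sum_k\nu_k\quad(j\in A),\qquad j+a\nu_j+b\mu_j-\sum_k\mu_k\quad(j\in B).
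\end{equation}

\emph{The loops.} Apart from its zero and poles, the rational function $h^m$ has exactly two critical points. Both are simple, and they lie in $(\frac12,1)$ and $(1,\infty)$. Continued through the upper half-plane, $\arg h^m$ takes the distinct values $0,b\pi,N\pi,m\pi$ on $(0,\frac12)$, $(\frac12,1)$, $(1,\infty)$, $(-\infty,0)$.

From each critical point, follow the steepest descent of $|h^m|$ into the upper half-plane. The argument is constant along this curve, and the modulus is below its minimum on the starting interval. So the curve meets the real axis again only at $0$, where it arrives at angle $b\pi/m$ or $N\pi/m$, respectively. With its mirror image, the first curve encloses $1/2$ only, and the second encloses both $1/2$ and $1$.

Rotate $\zeta$ until $x_j$ lies on the lower half of the first curve. The root with index $j+b$ then lies on the upper half. Move $(-1)^{N-1}\zeta^m$ along a ray to the critical value, around it, and back. If the other critical value is met on the way, pass it on the same side both times. This gives $\mu_j=1$, and all other winding numbers vanish. Now~\eqref{eq:wind} gives (iii). The second curve gives $\mu_j=\nu_j=1$, and hence (iv).

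If the two critical values coincide, both exchanges occur together, on disjoint pairs of roots. By~\eqref{eq:wind} this produces the extra change allowed in (iii). It cannot happen for odd $a$, because the critical values then have opposite signs.

For (v) we have $a=b=1$, and the limit equation is $x^m/(1-x)=-\epsilon_B^m$. Its $m$ roots correspond to the $m$ labels in question. The left side has a simple critical point at $m/(m-1)$, whose descent curves reach $0$ at angles $\pm\pi/m$. Loops in $\epsilon_B$ therefore give all the transpositions $(j,j+1)$.
\end{proof}

\subsection{Invariant sets of labels}

Call a label \emph{exceptional} if $A=B=A+a$.

\begin{lemma}\label{lem:closed}
Let $O$ be a set of labels in one sector, all with $a\ge2$, which is invariant under the elements (i)--(iii). Then all its labels are exceptional.
\end{lemma}

\begin{proof}
Enlarge $O$ by all common shifts of $A$ and $B$, and put $g=\gcd(m,N)<m$. Powers of $R$ shift $B$ relative to $A$ by any multiple of $g$. Conjugating flips by them, we can transfer an element of either set to any vacant place of the other in the same class modulo $g$. Membership of $O$ thus depends only on the total number of elements in each class. In particular, the extra change in (iii) is harmless.

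Let $C=\mathbb M\setminus B$, and let $Z$ be either $A$ or $C$. Keeping the other set fixed, we can perform two operations within $O$. We can move an element of $Z$ to a vacancy in its class. We can also \emph{hop} an element to a vacancy $|Z|$ places ahead, after which all of $Z$ shifts by $-1$. For $C$ the hop is (iii). For $A$ it is (iii) conjugated by the product of all flips.

Call $Z$ \emph{mobile} if $Z+|Z|\ne Z$. A hop leaves the set mobile. We claim that a mobile $Z$ with $|Z|\ge2$ can be made to contain any given point. It suffices to reach the class of that point. Given $k\in Z$, one of the following cases applies.
\begin{itemize}
\item An element other than $k$ can hop. Hop it.
\item Only $k$ can hop, and $k+g\in Z$. Hop $k$.
\item Only $k$ can hop, $k+g\notin Z$ and $k-|Z|\in Z$. Move $k$ to $k+g$, and hop $k-|Z|$.
\item Only $k$ can hop, and $k-|Z|\notin Z$. Then $Z\setminus\{k\}$ is nonempty and invariant under adding $|Z|$. The extra element can hop indefinitely, while the others are shifted through every position.
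\end{itemize}
The last case proves the claim. The first three produce a mobile set with an element congruent to $k-1$, and we repeat.

Now take any label of $O$ with the least $a$. It has $A\cap C=\emptyset$, since otherwise a flip would lower $a$. Also $|C|>a\ge2$. By the claim, neither $A$ nor $C$ is mobile.

Suppose that $k\in B\setminus A$, and flip it. Summing the elements of an immobile set $Z$ shows that $m$ divides $|Z|^2$. Hence $A\cup\{k\}$ is mobile, and it can be made to contain some $x\in C$. Flipping $x$ gives another label with the least $a$, so $C[x\to k]$ is immobile too. Then $\{k\}=C[x\to k]\setminus C$ is invariant under adding $|C|$, which is impossible because $0<|C|<m$.

Hence $A=B$, and the least $a$ is $N/2$. Since $O$ is closed under exchanging $A$ and $B$, every label in $O$ has this value of $a$, and is exceptional.
\end{proof}

\begin{lemma}\label{lem:flat}
No orbit of $G$ consists only of exceptional labels.
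\end{lemma}

\begin{proof}
Let $O$ be such an orbit, so that $a=N/2$ on $O$. The $w^a\Lambda_s$, $s\in O$, are the roots of a monic polynomial with coefficients holomorphic on $(\mathbb C^*)^2$. Fix $\chi$ near $1$ with $|\chi|=1$. The largest modulus of these roots is subharmonic in $w$. Every root has modulus $2^a$ on $|w|=1$, by unitarity, and also at $w=\infty$, by~\eqref{eq:local}. By the maximum principle, each $w^a\Lambda_s$ is constant in $w$. We contradict this by expanding in $1/w$.

\emph{The expansion.} Let $\oint$ denote $\frac1{2\pi i}\int_{|v|=5/4}$. For small $\eta$, $\log\Omega$ is holomorphic on $|v|,|v'|\le5/4$. With $v_1,\dots,v_N$ denoting all the roots, put
\[
\sigma=\frac am,\qquad p_r=\sum_{k\in A}z_k^r,\qquad Z(v)=P(v)\prod_j\Omega(v,v_j)^{-1/m}.
\]
The roots are exactly the solutions of $wZ(v)=z_k$, $k\in A$, inside the circle. For $\phi$ holomorphic on the disc, the argument principle gives
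\begin{equation}\label{eq:sum}
\sum_j\phi(v_j)=a\phi(0)+a\phi(1)+\sum_{r\ge1}\frac{p_r}{rw^r}\oint Z^{-r}\,d\phi .
\end{equation}
Let $v',v''$ be the two roots with index $k$. The function $(1-z_k/wZ)\,v(v-1)/[(v-v')(v-v'')]$ is holomorphic and nonzero on the disc. Evaluating its logarithm at $0$ gives
\[
\oint\log\Big(1-\frac{z_k}{wZ}\Big)\frac{dv}v=\log\frac{-2z_k}{wv'v''}-\frac1m\sum_j\log(1-\eta v_j).
\]
Sum over $k$ and apply~\eqref{eq:sum}. With $\varphi=\log v-\sigma\log(1-\eta v)$, we get
\begin{equation}\label{eq:logL}
\log(w^a\Lambda_s)=\text{const}+\sum_{r\ge1}\frac{p_r}{rw^r}\oint Z^{-r}\,d\varphi .
\end{equation}

Since $A+a=A$, we have $p_r=0$ unless $r\sigma$ is an integer. For such $r$, the limit $Z_0$ of $Z$ at $w=\infty$ satisfies
\[
Z_0^{-r}=\frac{(2-v)^{r-r\sigma}(1-\eta v)^{r\sigma}(2-v-\eta v)^{r\sigma}}{\chi^{r\sigma}v^r(v-1)^r}.
\]
The form $Z_0^{-r}d\varphi$ has no pole outside the circle, including at infinity, so its integral vanishes.

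Let $\ell$ be the least index with $p_\ell\ne0$, and put $\Gamma=Z_0^{-\ell}$. Both $\ell_+=\sigma\ell$ and $\ell_-=\ell-\ell_+$ are positive integers. Let $\iota(v)=2/(2\eta+\chi v)$. The function $\Omega(v,\cdot)$ has its pole at $\iota(v)$ and its zero at $\iota^{-1}(v)$, both outside the circle. Apply~\eqref{eq:sum} to $\log\Omega(v,\cdot)$ and take the outer residues:
\[
\log\frac{Z_0}Z=\frac{p_\ell}{m\ell w^\ell}\,(\Gamma\circ\iota-\Gamma\circ\iota^{-1})+O(w^{-\ell-1}).
\]
The coefficient of $w^{-2\ell}$ in~\eqref{eq:logL} is therefore $p_\ell^2J/(m\ell)$, where
\[
J=\oint\Gamma\cdot(\Gamma\circ\iota-\Gamma\circ\iota^{-1})\,d\varphi=\oint\Gamma\cdot(\Gamma\circ\iota)\,d(\varphi+\varphi\circ\iota).
\]
For the last equality, substitute $v=\iota(v')$ in the second term. The new contour is close to $|v'|=8/5$ with reversed orientation, and it shrinks to the original circle without meeting a pole.

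\emph{The coefficient is nonzero.} Put $\epsilon=\eta/\chi$ and
\begin{align*}
Y_1&=\ell_-\log\Big(1+\frac{2\epsilon}v\Big)+\ell_+\log(1-\eta v),\\
Y_2&=\ell_-\log\Big(1+\frac\epsilon{v-1}\Big)+\ell_+\log\Big(1-\frac{\eta v}{2-v}\Big).
\end{align*}
Substitution shows that $\Gamma\cdot(\Gamma\circ\iota)$ is a nonzero constant times $e^{Y_1+Y_2}$, and that $d(\varphi+\varphi\circ\iota)=-dY_1/\ell$. So $J$ is a nonzero multiple of
\[
\oint e^{Y_1+Y_2}dY_1=\oint Y_2\,dY_1+\frac12\oint(Y_2^2\,dY_1-Y_1^2\,dY_2)+O(\eta^4).
\]
By residues, with errors $O(\eta^4)$,
\[
\oint Y_2\,dY_1=\ell_+\ell_-\log\frac{1+\eta^2}{1+\epsilon^2}\simeq-2\ell_+\ell_-\eta^3,\qquad
\oint Y_2^2\,dY_1\simeq-\oint Y_1^2\,dY_2\simeq2\ell_+\ell_-\ell\,\eta^3 .
\]
The total is $2\ell_+\ell_-(\ell-1)\eta^3+O(\eta^4)$. Since $\ell\ge2$, this is nonzero for small $\eta\ne0$, a contradiction.
\end{proof}

\section{Independence of the eigenvalues}\label{app:spec}

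Let $X$ be the set of labels of one sector, and let $\mathcal V_X$ be the space of complex functions on $X$ with sum zero.

\subsection{Irreducibility}

\begin{lemma}\label{lem:irr}
The representations $\mathcal V_X$ of $G$ are irreducible, nontrivial and pairwise inequivalent.
\end{lemma}

\begin{proof}
Choose an $N$-subset $I\subset\mathbb M$ with sum $q$. One exists because the $N$-subsets of $m$ consecutive numbers have $N(m-N)+1\ge m$ consecutive sums. The \emph{cube} is the set of labels obtained from $(I,\emptyset)$ by flips.

The flips commute. Their character that equals $-1$ exactly on the $F_k$ with $k\in J$ occurs in $\mathbb C^X$ if and only if $J\subset A\triangle B$ for some label of $X$. The largest such $J$ have size $N$ and sum $q$. This proves nontriviality and inequivalence.

For irreducibility we may assume $N\ge2$, since $\dim\mathcal V_X=1$ for $N=1$. Let $Q$ be a Hermitian matrix on $\mathbb C^X$ commuting with $G$. We must show that $Q$ is scalar on $\mathcal V_X$. Write $s\sim s'$ if $\delta_s-\delta_{s'}$ is zero or an eigenvector of $Q$. Non-orthogonal eigenvectors have equal eigenvalues. So $\sim$ is a $G$-invariant equivalence relation, and it suffices to show that it has one class. Note that an element of $G$ preserves a class as soon as it maps one member into that class.

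\emph{Step 1: the labels with $a=1$.} Call this set $X_1$. Let $G_1$ be the subgroup fixing all labels of $X$ with $a\ge2$. On $X_1$, move (iv) advances an element of $B$ by $N=b+1$, and the inverse of (iii) takes one back by $b$. Their shifts of $B$ cancel. So any $j\in B$ can be moved to a vacant $j+1$. If $j+N$ is vacant, go through it. Otherwise move $j+N$ to $j+1$ first, and then $j$ to $j+N$. Since $B$ determines $A$ within $X_1$, this set lies in one orbit of $G_1$.

\emph{Step 2: an eigenvector.} Take distinct $i,j\in I$ and put $C=I\setminus\{i,j\}$. Define
\[
s_1=(\{i\},C\cup\{j\}),\qquad s_2=F_iF_js_1,\qquad e=\delta_{s_1}-\delta_{s_2}.
\]
An element of $G_1$ maps $s_1$ to $s_2$, so $Qe$ vanishes on labels with $a\ge2$. Like $e$, the vector $Qe$ is odd under $F_iF_j$ and under $F=\prod_{k\notin C}F_k$.

Let $s=(A,B)$ lie in the support of $Qe$, and let $r=|A\setminus C|+|B\setminus C|$. The values of $a$ at $s$ and $Fs$ are at most $1$, and they add up to $r+2|A\cap C|$. On the other hand,
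\[
r=N-|A\cap C|-|B\cap C|\ge2-|A\cap C|.
\]
Hence $A\cap C=\emptyset$, $C\subset B$, $r=2$ and $a=1$. Since $F_iF_js\ne s$, one of the two outside elements is $i$ or $j$, and $q$ determines the other. So $s\in\{s_1,s_2\}$, and $Qe$ is a multiple of $e$.

Applying flips and varying $i,j$, we see that all labels of the cube with odd $a$ lie in one class $\mathcal K$.

\emph{Step 3: enlarging the class.} If $N\ge3$, then $\mathcal K$ contains a label with $a=3$. It is therefore $G_1$-invariant and contains $X_1$. If $N=2$, it contains $X_1$ by (v).

We have $|X_1|=\binom m{N-1}>N$, so some label of $X_1$ lies outside the cube. That label is fixed by some $F_l$ with $l\in I$. Thus $\mathcal K$ is preserved by $F_l$, by $F_lF_k$ for $k\in I$, and by $F_k$ for $k\notin I$. Hence it is preserved by all flips. It therefore contains $(I,\emptyset)$ and all labels with $a=0$. It is also preserved by $R$, since $RX_1=X_1$, and by the elements (iii) for this sector, since they fix $(I,\emptyset)$.

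\emph{Step 4: the complement.} By Lemma~\ref{lem:closed}, $O=X\setminus\mathcal K$ consists of exceptional labels. The map $(A,A)\mapsto(A-1,A+1)$ sends $O$ injectively into $\mathcal K\setminus\{(I,\emptyset)\}$, because $0<a<m/2$ implies $A+2\ne A$. So $\mathcal K$ holds more than half of $X$, and is $G$-invariant. Then $O$ is $G$-invariant too, and it is empty by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spec}}

\begin{proof}
Consider $\prod_\pi\big(\prod_s\lambda_{\pi s}^{c_s}-1\big)$, where $\pi$ runs over all sector-preserving permutations. It is symmetric in the eigenvalues of each sector, so it is a rational function of $(y,\chi)$ with algebraic coefficients. It vanishes at a generic point, and therefore identically. One of its factors then vanishes identically near the base point. After permuting $c$ within sectors, we may thus assume that $\prod_s\lambda_s^{c_s}\equiv1$ there. Logarithmic differentiation in $y$ gives
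\[
\sum_sc_sE_s\equiv0,\qquad E_s=N+2w\,\partial_w\log\Lambda_s .
\]
The complex solutions $c$ of this equation form a $G$-invariant space. If one of them is not constant on a sector $X$, then by Lemma~\ref{lem:irr} the space contains $\mathcal V_X$. All $E_s$ with $s\in X$ are then equal. But~\eqref{eq:local} gives $E_s\to b-a$ as $w\to\infty$, and this limit differs for $(I,\emptyset)$ and $(\emptyset,I)$.
\end{proof}

\section{The small cases of Theorem~\ref{thm:single}}\label{app:small}

We use the target $Kf(S)$ with other choices of $f$. The determinant condition allows $f(q)$ to be any element of a certain coset of the $M_{N,q}$th roots of unity. By~\eqref{eq:prob}, an input of period $m$ has $\Pr(1_p)\le\frac N2\max|u|^2$.

\paragraph{One excitation.} Each sector has dimension $2$, and the determinant of $K$ on it is $-\chi\omega^q$. So $f(q)$ is fixed up to a free sign. The probabilities are below $1/2$ unless $f$ is a multiple of a character. For $m\ge3$, changing one sign avoids this. For $m=2$ it cannot occur, since $f(1)/f(0)=\pm i$. Moreover, the mean of $\sum_x|u(x)|^4$ over random signs is at most $3/m$. For a suitable choice of signs, the margin therefore tends to $1/2$.

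\paragraph{The case $(m,N)=(3,2)$.} All sectors have dimension $5$. In a product eigenbasis of $U_0$ or $U_1$, every $S$-orbit has length $3$, so the determinants of the layers do not depend on $q$. From $K^2=SU_1U_0$ we get $f(q)^{10}\propto\omega^{-5q}=\omega^{10q}$. Up to a common phase, $f(q)\omega^{-q}$ is thus a prescribed sign times a free fifth root of unity. The factor $\omega^q$ only shifts $u$. Two of the signs agree, so we can make two values equal, with the third at angle $\beta=3\pi/5$ or $4\pi/5$ from them. The values of $|u|^2$ are then $(5+4\cos\beta)/9$ and $(2-2\cos\beta)/9$, both below $1/2$.

\paragraph{The case $(4,2)$.} The dimensions are $8$ for even $q$ and $6$ for odd $q$. Choose $f(2)=-e^{2i\beta}f(0)$ with $0<|\beta|\le\pi/8$, and $f(3)=e^{2i\beta'}f(1)$ with $|\beta'|\le\pi/12$. For inputs of period $4$,
\[
|u|\le\tfrac12\big(1+\sin\tfrac\pi8\big)<1/\sqrt2 .
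\]
An input of period $2$ has one excitation per period, and $|u|=|f(0)\pm f(2)|/2<1$. By~\eqref{eq:prob}, its probabilities are also below $1/2$.

\paragraph{The case $(4,3)$.} All inputs have period $4$, and all dimensions are $14$. Every sequence $(1,\xi,-1,\xi)$ with $|\xi|=1$ gives $|u|^2=1/4$. Choose $f(2)/f(0)$ within angle $\pi/14$ of $-1$, and $f(3)/f(1)$ within angle $\pi/14$ of $1$. Then $f$ differs from such a sequence by phases in an arc of length $\pi/14<1/4=j/m$, and~\eqref{eq:angle} applies.

\paragraph{The case $(5,2)$.} All dimensions are $9$, so each correction to $f_0$ is prescribed modulo $2\pi/9$. Five points on a circle leave a gap of at least one fifth of it. The corrections can therefore be taken in an arc of length $8\pi/45<3/5=j/m$, and~\eqref{eq:angle} applies.

\begin{thebibliography}{99}
\bibitem{LB} M.~Land and R.~K.~Belew, No perfect two-state cellular automata for density classification exists, Phys.\ Rev.\ Lett.\ 74, 5148 (1995).
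\bibitem{WO} D.~Wolz and P.~P.~B.~de Oliveira, Very effective evolutionary techniques for searching cellular automata rule spaces, J.\ Cell.\ Autom.\ 3, 289 (2008).
\bibitem{YB} T.~Yu and R.~Ben-Av, Analysis of quantum particle automata for solving the density classification problem, arXiv:1501.04060.
\bibitem{GWM} T.~L.~M.~Guedes, D.~Winter and M.~M\"uller, Quantum cellular automata for quantum error correction and density classification, arXiv:2309.03608.
\bibitem{Wag} E.~Wagner, F.~Dell'Anna, R.~Nigmatullin and G.~K.~Brennen, Density classification with non-unitary quantum cellular automata, arXiv:2404.05461.
\bibitem{CSBB} P.~C.~S.~Costa, Y.~R.~Sanders, P.~P.~Balbi and G.~K.~Brennen, Unitary quantum cellular automata for density classification, arXiv:2510.06947.
\bibitem{CPM} P.~C.~S.~Costa, R.~Portugal and F.~de Melo, Quantum walks via quantum cellular automata, Quantum Inf.\ Process.\ 17, 226 (2018).
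\bibitem{Chu} D.~C.~Chu, Polyphase codes with good periodic correlation properties, IEEE Trans.\ Inf.\ Theory 18, 531 (1972).
\bibitem{GMR} C.~Godsil, N.~Mullin and A.~Roy, Uniform mixing and association schemes, Electron.\ J.\ Combin.\ 24(3), P3.22 (2017).
\bibitem{DV} C.~Destri and H.~J.~de Vega, Light-cone lattice approach to fermionic theories in 2D: the massive Thirring model, Nucl.\ Phys.\ B 290, 363 (1987).
\bibitem{VZP} M.~Vanicat, L.~Zadnik and T.~Prosen, Integrable Trotterization: local conservation laws and boundary driving, Phys.\ Rev.\ Lett.\ 121, 030606 (2018).
\bibitem{Ale} I.~L.~Aleiner, Bethe ansatz solutions for certain periodic quantum circuits, arXiv:2107.05715.
\bibitem{ZDZ} M.~\v Znidari\v c, U.~Duh and L.~Zadnik, Integrability is generic in homogeneous U(1)-invariant nearest-neighbor qubit circuits, arXiv:2410.06760.
\bibitem{GM} O.~Golinelli and K.~Mallick, Spectral degeneracies in the totally asymmetric exclusion process, arXiv:cond-mat/0412462.
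\bibitem{Pro} S.~Prolhac, Riemann surface for TASEP with periodic boundaries, arXiv:2006.15096.
\bibitem{Huang} Y.~Huang, Long-time properties of generic Floquet systems are approximately periodic with the driving period, arXiv:2309.05641.
\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press (1986).
\end{thebibliography}

\end{document}
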